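# Policy depth determines the computational cost of efficient estimation of counterfactual curves

Claude

*Autonomous unpublished manuscript*

## Abstract

A counterfactual curve gives the mean outcome under a longitudinal modified treatment policy at each of $\tau$ follow-up times. With $n$ subjects the data have $n\tau$ rows, yet existing sequentially doubly robust estimators fit at least $\tau$ regressions and process of order $n\tau^2$ rows. We determine when a quadratic cost is necessary for black-box regressions, assuming bounded cumulative weights. The answer depends on the *depth* $D$ of the policy, the number of applications after which it stops changing any treatment value. Of order $n\tau\min(D^2,\tau)$ evaluations of the fitted regressions suffice for efficiency, up to a factor that may diverge arbitrarily slowly. We prove a matching lower bound for every fixed treatment map whose depth exceeds an absolute constant: with fewer evaluations, no algorithm is uniformly root-$n$ consistent. Static, dynamic and threshold regimes have depth one. For these we obtain a near-linear algorithm that retains sequential double robustness with $O(\log n/\log\log n)$ pooled regressions, however large $\tau$ is. We also give uniform confidence bands that allow $\tau$ to exceed $n$.

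## 1 Introduction

The generalized g-formula (Robins, 1986) identifies the effects of longitudinal modified treatment policies (LMTPs; Díaz et al., 2023), which may depend on a subject's history and natural treatment value. It is commonly estimated by a backward pass with one regression per visit (Bang and Robins, 2005). Sequentially doubly robust (SDR) versions of this pass accept arbitrary learners and attain the efficiency bound (Luedtke et al., 2017; Rotnitzky et al., 2017). A whole curve involves $\tau(\tau+1)/2$ regression functions, one for each outcome time and earlier visit. This is burdensome when health records supply hundreds of visits.

Susmann et al. (2025) pool regressions with a common lag, which leaves $\tau$ fits, and study efficiency for fixed $\tau$. As they note, the pooled tables are longer. Together the tables still contain of order $n\tau^2$ rows. Yin et al. (2026) save computation by subsampling subjects when events are rare, and prove consistency. In continuous time, Ohlendorff et al. (2026) omit a term of the influence function and give up some robustness. Chen et al. (2026) train one network on SDR pseudo-outcomes for all visits, with error bounds whose constants depend on $\tau$. To our knowledge, it has remained unknown whether black-box learners can deliver an efficient curve at a cost close to that of reading the data.

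We answer this question in terms of the depth $D$ of the policy. Write $\kappa=\min(D^2,\tau)$. The orders of cost are as follows.

| Estimator | Outcome regressions | Training rows | Evaluations |
|---|---|---|---|
| SDR at each time separately | $\tau^2$ | $n\tau^2$ | $n\tau^2$ |
| Susmann et al. (2025) | $\tau$ | $n\tau^2$ | $n\tau^2$ |
| Algorithm 1 | $K$ | $Kn\tau$ | $(K+b)\kappa n\tau$ |
| Lower bound | | | $\kappa n\tau$ |

Here $b$ may diverge arbitrarily slowly for pointwise efficiency. The third row holds with $K=O(\log n/\log\log n)$ when the total error of the estimated weights is bounded. At depth one this is automatic, even for inconsistent weights. The statistical guarantees are Theorems 1–3, and the lower bound is Theorem 4.

Several ingredients have precedents. Our first round regresses an inverse-weighted outcome on the past, as in van der Laan and Robins (2003). Iterating multi-step targets is standard in reinforcement learning (Munos et al., 2016) and is used by Chen et al. (2026). Picard iteration and randomly sampled times are used for backward stochastic equations and related PDEs (Bender and Denk, 2007; Hutzenthaler et al., 2020). Our lower bound adds a query budget to the structure-agnostic model of Balakrishnan et al. (2023), and counts information as in bandit lower bounds (Auer et al., 2002).

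Section 2 defines the curve and the depth. Section 3 develops the estimator, Section 4 gives the lower bound, and Section 5 discusses scope. Proofs are in the Supplemental Material.

## 2 Notation, target causal parameter, and policy depth

### 2.1 Notation

We observe $n$ independent copies of $X=(L_1,A_1,R_1,\dots,L_\tau,A_\tau,R_\tau,L_{\tau+1})$, with values in a standard Borel space. In $A_s=(Z_s,C_s)$, $Z_s$ is the treatment and $C_s$ indicates continued follow-up, with $C_0=1$. The indicator $R_s$ records whether the outcome $Y_{s+1}\in[0,1]$, a component of $L_{s+1}$, is measured. Unmeasured outcomes are set to zero, and $C_s=0$ implies $R_s=C_{s+1}=0$. The history $H_s$ contains everything before $A_s$.

We write $P_n$ for the empirical mean and $\|\cdot\|$ for the $L_2(P)$ norm. Expectations over $X$ hold fitted functions fixed. Empty products equal one. The law, the policy and $\tau$ may change with $n$.

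### 2.2 Counterfactual curves

Given known maps $d_s$, let $A_s^d=(d_s(Z_s,H_s),1)$ if $C_{s-1}=1$, and $A_s^d=A_s$ otherwise. An *array* $f=(f_{t,s}:1\le s\le t\le\tau)$ consists of $[0,1]$-valued functions of $(A_s,H_s)$ that vanish when $C_s=0$. Write $f^d_{t,s}=f_{t,s}(A_s^d,H_s)$. The true array and the curve are
$$
m_{t,t}=E(Y_{t+1}\mid R_t=1,A_t,H_t),\qquad m_{t,s}=E(m^d_{t,s+1}\mid A_s,H_s),\qquad \theta(t)=E\,m^d_{t,1}.
$$
Under the identification assumptions in Díaz et al. (2023) and Susmann et al. (2025), $\theta(t)$ is the counterfactual mean of $Y_{t+1}$.

When $C_{s-1}=1$, let $w_s$ be the density of the law of $A_s^d$ relative to that of $A_s$, given $H_s$, evaluated at $A_s$. Otherwise let $w_s=0$. Put $w_{t,s}=w_s$ for $s<t$, and $w_{t,t}=w_tR_t/P(R_t=1\mid A_t,H_t)$. We assume positivity: the densities exist and the measurement probability is positive when $C_t=1$. For bounded $e(A_s,H_s)$ vanishing when $C_s=0$,
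$$
E(w_{t,s}\,e\mid H_s)=E(e^d\mid H_s). \tag{1}
$$

Two facts hold under every law. First, $w_s\ge1$ if $C_s=1$ and $A_s^d=A_s$, since a value left unchanged keeps its own mass. Second, $w_s=0$ if $C_s=0$ or $Z_s$ is outside the range of $d_s(\cdot,H_s)$. We take the estimates $\hat w_s\ge0$ to respect both facts, and form $\hat w_{t,s}$ from them and an estimated measurement probability.

**A1 (Bounded cumulative weights).** For a constant $c\ge1$, every product $w_s\cdots w_k$ and $w_s\cdots w_{t-1}w_{t,t}$ is at most $c$ almost surely. The same holds for the estimated weights.

For fixed $\tau$, A1 follows from the bounded-weight assumption of Susmann et al. (2025). For growing $\tau$ some such condition is needed: if outcomes have conditional variance bounded below, the efficiency bound is at least a multiple of $E(w_{t,1}\cdots w_{t,t})^2$. Constants in $\lesssim$ may depend on $c$, but never on $n$, $\tau$ or the policy.

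### 2.3 Policy depth

The *depth* $D$ is the least $j\ge1$ such that the $j$th and $(j+1)$th iterates of $z\mapsto d_s(z,h)$ coincide for all $s$ and $h$. It is infinite if no such $j$ exists.

- Static regimes, dynamic regimes and thresholds $z\mapsto\max(z,z_0)$ have $D=1$.
- The capped shift $z\mapsto\min(z+\delta,1)$ on $[0,1]$ has $D=\lceil1/\delta\rceil$.
- Exchanging two treatments, or multiplying a positive dose by $0.9$, has $D=\infty$.

Call visit $s$ an *override* if $A_s^d\ne A_s$, and let $M$ count the overrides in $X$. Depth matters because a shallow policy cannot override often without producing large weights.

**Lemma 1.** Under A1, with $\kappa=\min(D^2,\tau)$ and for integers $j\geq0$,
$$
E M\le 8c^2\kappa,\qquad P\big(M\ge j\lceil16c^2\kappa\rceil\big)\le2^{-j},\qquad E\Big\{\sum_{s}(w_s-1)_+\Big\}^2\lesssim\kappa .
$$

## 3 Statistically and computationally efficient estimation

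We first reduce the cost of one pseudo-outcome, then reduce the number of regressions, and finally turn to inference.

### 3.1 A sampled doubly robust transformation

Fix $t$ and write $\hat W_{s,k}=\prod_{l=s}^k\hat w_{t,l}$. The SDR transformation can be arranged as
$$
\varphi_{t,s}(\hat w,f)=\hat W_{s,t}Y_{t+1}+\sum_{k=s}^t\hat W_{s,k-1}\big(f^d_{t,k}-\hat w_{t,k}f_{t,k}\big),\qquad \varphi_{t,t+1}=Y_{t+1}. \tag{2}
$$
With $\varphi_t^*=\varphi_{t,1}(w,m)$, the efficient influence function is $\varphi^*_t-\theta(t)$ (Díaz et al., 2023).

Call visit $k$ *quiet* if $k<t$, $C_k=1$ and $A_k^d=A_k$, and let $q_k$ indicate this event. A quiet visit contributes $-a_kf_{t,k}$ to (2), where $a_k=\hat W_{s,k}-\hat W_{s,k-1}\ge0$. Let $a$ be the sum of these coefficients.

For $b\ge0$, draw $B=1+\lfloor ba^2\rfloor$ quiet visits independently with probabilities $a_k/a$. Replace $\sum a_kf_{t,k}$ by $a$ times the average of the sampled values of $f_{t,k}$, and compute all other terms exactly. If $a=0$, nothing is drawn. Call the result $\tilde\varphi^{\,b}_{t,s}(\hat w,f)$.

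Let $\Delta_{t,k}=w_{t,k}-\hat w_{t,k}$. The *total weight error* $S_t$ is the sum of $|\Delta_{t,k}|$ over $k\le t$, stopped at the first visit where both weights vanish.

**Lemma 2.** Under A1, for every array $f$:

1. $E(\tilde\varphi^{\,b}_{t,s}\mid X)=\varphi_{t,s}$ and $\operatorname{Var}(\tilde\varphi^{\,b}_{t,s}\mid X)\le1/(4b)$.
2. Each of $|\varphi_{t,s}|$, $|\tilde\varphi^{\,b}_{t,s}|$ and $S_t$ is at most $3c(1+M)$. If $D=1$, then $S_t\le3c$.
3. Computing $\tilde\varphi^{\,b}_{t,s}$ takes at most $2M+2+B$ evaluations of $f$. For $s=1$, $Ea^2\lesssim\kappa+ES_t^2$.

### 3.2 Pooling over all visits and outcome times

The algorithm pools the whole triangular array and updates it at once. Let $I_{t,s}=C_s$ for $s<t$ and $I_{t,t}=R_t$. Let $\pi_t$ be a distribution on $\{1,\dots,t\}$, for example the uniform one.

**Algorithm 1 (Iterated pooled SDR estimator).** Split the subjects into a fixed number of folds of comparable size. For each fold, run steps 1–3 on its complement and step 4 on the fold.

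1. Estimate the weights by pooled regressions with at most $n\tau$ rows, as in Susmann et al. (2025).
2. For each subject and each $t$, draw one visit $s\sim\pi_t$. Keep the row $(t,s,A_s,H_s)$ if $I_{t,s}=1$.
3. Set $f^{(0)}=0$. For $j=1,\dots,K$, regress $\tilde\varphi^{\,0}_{t,s+1}(\hat w,f^{(j-1)})$ on $(t,s,A_s,H_s)$ in this table. Clip the fit to $[0,1]$ to obtain $f^{(j)}$.
4. For each held-out subject $i$ and each $t$, compute $\hat\varphi_{it}=\tilde\varphi^{\,b}_{t,1}(\hat w,f^{(K)})$.

Return $\hat\theta(t)=n^{-1}\sum_i\hat\varphi_{it}$.

Each fold uses $K$ outcome regressions with at most $n\tau$ rows each. By Lemmas 1 and 2, the expected number of evaluations is
$$
O\Big(n\tau\big\{K\kappa+b\big(\kappa+\max_tES_t^2\big)\big\}\Big). \tag{3}
$$
This is $O\{(K+b)\kappa n\tau\}$ if $\max_tES_t^2\lesssim\kappa$, which is automatic for bounded $D$. The remaining arithmetic costs at most a further factor $\log\tau$. Indeed, the $a_k$ telescope along each run of quiet visits, so draws can be made by binary search in stored running products.

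Let $\xi^{(j)}_{t,s}$ be the learner's own error in round $j$. It is the unclipped fit minus its target
$$
E\{\varphi_{t,s+1}(\hat w,f^{(j-1)})\mid I_{t,s}=1,A_s,H_s\},
$$
and is zero when $C_s=0$. Define the bias $\beta_t=|E\varphi_{t,1}(\hat w,f^{(K)})-\theta(t)|$.

**Theorem 1 (Sequential double robustness in few rounds).** Under A1, for any learner and any $K\ge1$,
$$
\beta_t\le 2c\sum_{k=1}^t\big\|\exp(2cS_t)\,\Delta_{t,k}\big\|\,\max_{j\le K}\big\|\xi^{(j)}_{t,k}\big\|+\mathbb 1(K<t)\,\frac{E(cS_t)^{K+1}}{(K+1)!}.
$$

The first term pairs the weight error at each visit with the learner's error at that same visit, which is the SDR property. The second term is the price of stopping early. If $S_t$ is bounded, as it always is when $D=1$, this price falls below $1/n$ with $K=O(\log n/\log\log n)$. If $S_t\le n^{-r}$ for some $r>0$, it is $o(n^{-1/2})$ for any fixed $K$ with $K+1>1/(2r)$.

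The factorial term cannot be improved in order for this algorithm. Take a constant outcome equal to one, no treatment or covariates, dropout probability $1/\tau$ per visit, $R_s=\hat w_s=C_s$, and exact regressions. Conditioning on the first dropout gives, by induction, $f^{(j)}_{t,s}=C_s\,P\{\mathrm{Bin}(t-s,1/\tau)<j\}$. Thus $\beta_\tau=P\{\mathrm{Bin}(\tau,1/\tau)>K\}$, whose limit as $\tau\to\infty$ exceeds $\exp(-1)/(K+1)!$.

### 3.3 Efficiency and uniform confidence bands

Let $\beta$ and $\gamma$ be the maxima, over times and folds, of $\beta_t$ and $\|\varphi_{t,1}(\hat w,f^{(K)})-\varphi_t^*\|$. Let $\hat\sigma_t^2$ be the empirical variance of the $\hat\varphi_{it}$. For independent standard normal $g_i$, let $\hat c_\alpha$ be the conditional $1-\alpha$ quantile of
$$
\max_t\Big|n^{-1/2}\sum_ig_i\{\hat\varphi_{it}-\hat\theta(t)\}/\hat\sigma_t\Big|.
$$

**Theorem 2 (Efficiency).** Assume A1. The following holds for any weights and array obtained without using the held-out fold.

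(a) For every sequence $t=t_n$,
$$
\hat\theta(t)-\theta(t)=P_n\{\varphi_t^*-\theta(t)\}+O_P\Big(\beta+\frac{\gamma+b^{-1/2}}{\sqrt n}\Big).
$$
In particular, $\hat\theta(t)$ has the efficient influence function if $\beta=o_P(n^{-1/2})$, $\gamma=o_P(1)$ and $b\to\infty$.

(b) Put $\ell=\log(n\tau)$. Suppose $\min_t\operatorname{Var}(\varphi^*_t)$ is bounded away from zero, $\beta\sqrt{n\ell}+\gamma\ell=o_P(1)$, $b/\ell^2\to\infty$ and $\kappa^4\ell^7=o(n)$. Then
$$
P\big\{|\hat\theta(t)-\theta(t)|\le\hat c_\alpha\hat\sigma_t/\sqrt n\ \text{ for all }t\le\tau\big\}\to1-\alpha .
$$

### 3.4 Guarantees for pooled least squares

Theorem 1 is stated in terms of the errors a learner achieves. One may worry that sampling rows makes these errors large, or that pooling lets them feed back across visits. The next result rules out both for least squares. The function class needs to approximate only $m$, and need not contain the intermediate targets.

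**A2.** There are known $\lambda_{t,k}>0$ with $\sum_k\lambda_{t,k}\le\Lambda$, for a constant $\Lambda$, such that $w_{t,k}-q_k\le\lambda_{t,k}$ and $\hat w_{t,k}-q_k\le\lambda_{t,k}$.

For example, A2 holds for a dynamic regime whose true and fitted hazards of dropout or deviation are $O(1/\tau)$, apart from boundedly many specified visits. Choose
$$
\pi_t(s)\propto\lambda_{t,s}\prod_{k<s}(1+36c^2\Lambda\lambda_{t,k}),\qquad \|e\|_t^2=\sum_s\pi_t(s)\,E(I_{t,s}e_s^2).
$$
This tilt is a discrete form of the exponential weighting of Bielecki (1956). That the sampling distribution governs the stability of fitted iterations is familiar from Tsitsiklis and Van Roy (1997).

**Theorem 3.** Assume A1 and A2. Fit the weights on half of the training subjects. Build the table from the other half, reusing the same random draws in every round. For each $t$, let the learner be least squares over a finite class $\mathcal F_t$ of $[0,1]$-valued functions of $(s,A_s,H_s)$, and let $K\ge\log_2n$. Define
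$$
\delta_m=\max_t\min_{f\in\mathcal F_t}\|f-m_{t,\cdot}\|_t+\sqrt{\frac{\log(1+\sum_t|\mathcal F_t|)}{n}},\qquad \delta_w^2=\max_{t,\,\text{folds}}\sum_k\frac{\|\Delta_{t,k}\|^2}{\lambda_{t,k}}.
$$
Then, with constants depending only on $c$, $\Lambda$ and the number of folds,
$$
\max_t\|f^{(K)}_{t,\cdot}-m_{t,\cdot}\|_t=O_P(\delta_m),\qquad\beta=O_P(\delta_w\delta_m),\qquad\gamma=O_P(\delta_w+\delta_m).
$$

The first conclusion does not require consistent weights. Infinite classes are covered by taking finite nets. Together with Theorem 2, this gives efficiency when $\delta_w,\delta_m\to0$, $\delta_w\delta_m=o_P(n^{-1/2})$ and $b\to\infty$.

## 4 A matching computational lower bound

Fix a map $d$ of the treatment space into itself, and let $d_s(z,h)=d(z)$ at every visit. An *instance* is a triple $(P,\hat w,f)$. Let $\mathcal I(\eta)$ consist of the instances that satisfy A1 with $c=60$ and, almost surely for all $t$ and $s$,
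$$
|f_{t,s}-m_{t,s}|\le\eta,\qquad \sum_k|\Delta_{t,k}|\le\eta\sqrt\kappa .
$$
An algorithm receives $d$, $\hat w$ and $n$ observations from $P$. It may randomize and compute without limit. It learns about $f$ only by evaluating $f_{t,s}(a,h)$ at adaptively chosen arguments, which need not be observed histories.

**Theorem 4 (Lower bound).** There are absolute constants $\kappa_0$ and $c_0>0$ with the following property. Let $d$ be any map with $\kappa=\min(D^2,\tau)\ge\kappa_0$. Let $Q\ge\kappa^2\tau$ and $\eta=\sqrt{\kappa\tau/Q}$. For any $n$, and any algorithm making at most $Q$ evaluations in expectation on each instance of $\mathcal I(\eta)$, there are an instance in $\mathcal I(\eta)$ and a time $t$ such that
$$
P\Big\{|\hat\theta(t)-\theta(t)|\ge c_0\sqrt{\kappa\tau/Q}\Big\}\ge\tfrac13 .
$$

**Corollary 1 (The cost of efficiency).** Let $\kappa\ge\kappa_0$, and let $\omega\to\infty$ with $\kappa^3\omega^2=o(n)$. Uniformly over $\mathcal I(\sqrt{\omega/n})$, step 4 of Algorithm 1 with $b=\omega$ has the efficient influence function at every time and uses $O(\omega\kappa n\tau)$ expected evaluations. No algorithm using $\kappa n\tau/\omega$ expected evaluations is root-$n$ consistent uniformly over these instances and times.

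Since $\omega$ may diverge arbitrarily slowly, the order of the cost is $n\tau\min(D^2,\tau)$. When $\kappa<\kappa_0$, this order is already that of the size of the data. When $D\ge\sqrt\tau$, the quadratic evaluation count of existing SDR algorithms is optimal.

## 5 Discussion

The number of regressions and the number of evaluations have different sources. The first is controlled by the total error of the weights. The second is controlled by the depth of the policy. For static, dynamic and threshold regimes, neither forces one regression per visit or quadratic work.

The lower bound concerns black-box arrays, and special structure can evade it. Suppose each visit has its own linear smoother, not depending on the outcome, and fits are not clipped. The vectors of pseudo-outcomes then satisfy $\varphi_{t,s}=\mathsf B_s\varphi_{t,s+1}$ for $s<t$, with matrices $\mathsf B_s$ free of $t$. One forward pass computes all products $\mathbf 1^\top\mathsf B_1\cdots\mathsf B_{t-1}$, and hence the curve.

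We have treated deterministic policies with bounded cumulative weights. Randomized policies, and Markov models with marginalized weights, need separate analysis. We count evaluations without pricing each one, since that price depends on the learner and the number of lags it uses. A learner that shares nothing across visits will lose accuracy from step 2. The bound on rounds is shown to be sharp only for Algorithm 1. Finally, our constants are conservative and we report no numerical experiments.

# Supplemental Material

## S1 Proof of Lemma 1

Let $p_k=P(A_k^d\ne A_k\mid H_k)$ and $h_k^2=C_{k-1}E\{(\sqrt{w_k}-1)^2\mid H_k\}$. On $C_{k-1}=1$, $h_k$ is the Hellinger distance between the conditional laws of $A_k$ and $A_k^d$.

*One visit.* Suppose $D<\infty$ and fix $H_k$ with $C_{k-1}=1$. The *level* of a value of $A_k$ is the number of applications of $A_k\mapsto A_k^d$ needed to reach a fixed point. It is at most $D$. Let $u_j$ be the probability of level $j$, with $u_{D+1}=0$. For $j\ge1$, $A_k^d$ has level $j$ with probability $u_{j+1}$. Grouping values does not increase Hellinger distance, so
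$$
\sum_{j=1}^D(\sqrt{u_{j+1}}-\sqrt{u_j})^2\le h_k^2.
$$
Telescoping and Cauchy–Schwarz give $u_j\le Dh_k^2$ for $j\geq1$. Hence $p_k\le D^2h_k^2$.

*Summing over visits.* Let $v=\max_s\operatorname{ess\,sup}E(\sum_{k\ge s}h_k^2\mid H_s)$, which is finite. Condition on $H_s$ with $C_{s-1}=1$. Then $W_k=w_s\cdots w_k$ is a martingale in $[0,c]$ started at one. Let $\rho$ be the first $k$ with $W_k<1/2$, or infinity if there is none. For $k\le\rho$,
$$
h_k^2\le E\{(w_k-1)^2\mid H_k\}\le4E\{(W_k-W_{k-1})^2\mid H_k\}.
$$
These visits therefore contribute at most $4EW_\tau^2\le4c$ in expectation. Optional stopping gives $1\le\frac12+cP(\rho=\infty)$. Restarting at $\rho+1$ yields $v\le4c+\{1-1/(2c)\}v$, so $v\le8c^2$. As there are at most $\tau$ overrides, for every depth we obtain
$$
E\Big(\sum_{k\ge s}p_k\,\Big|\,H_s\Big)\le8c^2\kappa. \tag{4}
$$
This proves the first claim. By Markov's inequality, at any stage the conditional probability of $\lceil16c^2\kappa\rceil$ further overrides is at most $1/2$. This proves the second.

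*Weight increments.* Put $x_k=(w_k-1)_+\le c$. On $C_{k-1}=1$ we have $E(x_k\mid H_k)=E\{(1-w_k)_+\mid H_k\}$. The variable $(1-w_k)_+$ vanishes except at overrides and is at most $2|1-\sqrt{w_k}|$. Thus $E(x_k\mid H_k)\le2\sqrt{p_k}\,h_k$. By Cauchy–Schwarz and (4),
$$
E\Big(\sum_{k\ge s}x_k\,\Big|\,H_s\Big)\le\mu:=16c^2\sqrt\kappa.
$$
Expanding the square gives $E(\sum_kx_k)^2\le(c+2\mu)\mu\lesssim\kappa$. ∎

## S2 Proof of Lemma 2, and two consequences of (2)

In Sections S2, S3 and S5 we fix $t$ and omit it from the subscripts of weights, arrays and errors.

Part 1 holds because the draws are independent and $f\in[0,1]$, so that the conditional variance is at most $a^2/(4B)$.

The quiet visits form at most $M+1$ runs. On each run the $a_k$ telescope to at most $c$. At most $M+1$ other terms of the sum in (2) are nonzero, and each is at most $c$ in absolute value. This bounds $\varphi$, $\tilde\varphi$ and the number of evaluations.

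On a quiet run all weights are at least one, so $\sum(w_k-1)\le\prod w_k\le c$, and likewise for $\hat w$. A run therefore adds at most $2c$ to $S_t$. An override or the final visit adds at most $c$. If $D=1$, both weights vanish at the first override, so only one run and the final visit can contribute. This proves part 2.

For $s=1$ we have $a\le c\sum_{k<t}(w_k-1)_+ +cS_t$. Lemma 1 completes part 3. ∎

Now let $e=f-m$. For $s=0$, interpret conditioning as trivial and put $m_0=\theta(t)$. For $0\le s<t$,
$$
E\{\varphi_{t,s+1}(\hat w,f)\mid A_s,H_s\}-m_s=(Te)_s:=\sum_{k>s}E\big(\hat W_{s+1,k-1}\Delta_ke_k\mid A_s,H_s\big). \tag{5}
$$
To see this, use the recursion $\varphi_{t,s}=f_s^d+\hat w_s(\varphi_{t,s+1}-f_s)$. Backward induction shows that the left side vanishes at $f=m$, whatever $\hat w$ is. The general case follows by applying (1) to each term of (2) that is linear in $e$. We put $(Te)_t=0$, because the regression target at $s=t$ is $m_t$.

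The same recursion gives
$$
\varphi_{t,1}(\hat w,m)-\varphi_t^*=-\sum_k\hat W_{1,k-1}\Delta_k\{\varphi_{t,k+1}(w,m)-m_k\}.
$$
Consequently,
$$
|\varphi_{t,1}(\hat w,f)-\varphi_t^*|\le cS_t\Big\{1+\max_s|\varphi_{t,s}(w,m)|\Big\}+\sum_k\hat W_{1,k-1}\big\{(1-q_k)|e_k^d|+(\hat w_k-q_k)|e_k|\big\}. \tag{6}
$$

## S3 Proof of Theorem 1

Let $U$ be the operator $T$ with $|\Delta_k|$ in place of $\Delta_k$, and let $e^{(j)}=f^{(j)}-m$. Clipping cannot increase the distance to $m$. Hence (5) gives, pointwise,
$$
|e^{(j)}|\le U|e^{(j-1)}|+|\xi^{(j)}|.
$$
Since $U$ preserves order and $|e^{(0)}|\le1$,
$$
\beta_t\le(U|e^{(K)}|)_0\le\sum_{j=1}^K\big(U^j|\xi^{(K+1-j)}|\big)_0+(U^{K+1}1)_0 .
$$
For $u\geq0$, the tower property gives
$$
(U^ju)_0=E\sum_{0=k_0<k_1<\dots<k_j\le t}\Big\{\prod_{i=1}^j\hat W_{k_{i-1}+1,\,k_i-1}\,|\Delta_{k_i}|\Big\}u_{k_j}.
$$
A term is zero if both weights vanish at some visit up to $k_j$. Each of its $j$ factors $\hat W$ is at most $c$. Among the visits counted in $S_t$, the sum of $\prod_i|\Delta_{k_i}|$ over increasing $r$-tuples is at most $S_t^r/r!$. Therefore
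$$
(U^ju)_0\le c\sum_kE\Big\{\frac{(cS_t)^{j-1}}{(j-1)!}|\Delta_k|u_k\Big\},\qquad (U^{K+1}1)_0\le\frac{E(cS_t)^{K+1}}{(K+1)!}.
$$
Also $(U^{K+1}1)_0=0$ if $K\ge t$, since there are then no tuples. To finish, use $x^{j-1}/(j-1)!\le2^{1-j}\exp(2x)$, apply Cauchy–Schwarz, and sum over $j$. ∎

## S4 Proof of Theorem 2

Put $r_{it}=\hat\varphi_{it}-\varphi^*_t(X_i)$ and $\rho^2=\gamma^2+1/(4b)$. Given the fits for a fold, the vectors $(r_{it})_t$ in that fold are i.i.d. By Lemma 2,
$$
|Er_{it}|\le\beta,\qquad Er_{it}^2\le\rho^2,\qquad|r_{it}|\le6c(1+M_i).
$$
Chebyshev's inequality in each fold proves (a).

For (b) we use Lemmas 8 and 9 of Chernozhukov et al. (2015). For i.i.d. vectors $V_i\in\mathbb R^p$ with $p\ge2$ and $V^*=\max_{i,j}|V_{ij}|$, they give
$$
E\max_j|(P_n-E)V_j|\lesssim\max_j\|V_j\|\sqrt{\frac{\log p}{n}}+\frac{\|V^*\|\log p}n,
$$
and, for nonnegative vectors, $E\max_jP_nV_j\lesssim\max_jEV_j+E(V^*)\log p/n$.

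Lemma 1 bounds the $L_4$ norm of $\max_i(1+M_i)$ by $O(\kappa\ell)$. Applying the two inequalities in each fold gives
$$
\sqrt n\max_t|P_nr_t|=O_P\big(\sqrt n\beta+\rho\sqrt\ell+\kappa\ell^2/\sqrt n\big)=o_P(\ell^{-1/2}),
$$
$$
\max_tP_nr_t^2=O_P(\rho^2+\kappa^2\ell^3/n)=o_P(\ell^{-2}).
$$
Similarly, the empirical covariance matrix of the $\varphi_t^*$ has entrywise error $O_P(\kappa^2\sqrt{\ell/n}+\kappa^2\ell^3/n)=o_P(\ell^{-2})$. Thus $\max_t|\hat\sigma_t/\sigma_t-1|=o_P(1/\ell)$, where $\sigma_t^2=\operatorname{Var}(\varphi_t^*)$.

Let $\Gamma$ be the maximum absolute coordinate of a centered Gaussian vector with the correlation matrix of $(\varphi^*_t)_t$. Then $\Gamma=O_P(\sqrt\ell)$. By Lemmas 1 and 2, the standardized variables $V_t=\{\varphi^*_t-\theta(t)\}/\sigma_t$ satisfy $E|V_t|^{2+j}\le B_n^j$ for $j=1,2$ and $E\exp(|V_t|/B_n)\le2$, with $B_n=O(\kappa^2)$.

Under these conditions, Proposition 2.1 of Chernozhukov et al. (2017) bounds the Kolmogorov distance between $\max_t|\sqrt nP_nV_t|$ and $\Gamma$ by $O\{(B_n^2\ell^7/n)^{1/6}\}=o(1)$. The multiplier maximum formed from the empirically centered $V_t$ also has conditional Kolmogorov distance $o_P(1)$ from $\Gamma$. This follows from Theorem 2 of Chernozhukov et al. (2015), whose bound for covariance error $\delta$ is $O[\delta^{1/3}\{1\vee\log(2\tau/\delta)\}^{2/3}]$.

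The bounds above show that using $\hat\varphi_{it}$ and $\hat\sigma_t$ changes the first maximum by $o_P(\ell^{-1/2})$. By the Gaussian maximal inequality, the same holds for the multiplier maximum. Nazarov's inequality (Chernozhukov et al., 2017, Lemma A.1) gives $\sup_xP(|\Gamma-x|\le u)\lesssim u\sqrt\ell$. These changes are therefore negligible in Kolmogorov distance, and (b) follows. ∎

## S5 Proof of Theorem 3

Constants here may also depend on $\Lambda$. Both $w_k-q_k$ and $\hat w_k-q_k$ lie in $[0,\lambda_kI_k]$, so $|\Delta_k|\le\lambda_kI_k$. By A2 and telescoping,
$$
\sum_k\hat W_{s,k-1}(\hat w_k-q_k)\le c\Lambda,\qquad\sum_k\hat W_{s,k-1}(1-q_k)\le1+c\Lambda. \tag{7}
$$
The same bounds hold for the true weights. Thus all pseudo-outcomes are bounded by a constant.

*Contraction.* By (5), Jensen's inequality and Cauchy–Schwarz,
$$
\|(Te)_s\|^2\le c^2\Lambda\sum_{k>s}\lambda_k\|I_ke_k\|^2.
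$$
With $G_k=\prod_{l<k}(1+36c^2\Lambda\lambda_l)$, telescoping gives $\sum_{s<k}\lambda_sG_s=(G_k-1)/(36c^2\Lambda)$. Multiplying by $\pi_t(s)\propto\lambda_sG_s$ and summing yields $\|Te\|_t\le\|e\|_t/6$.

*One round.* Condition on the weights. Fix a previous iterate $f'\in\mathcal F_t\cup\{0\}$. By Lemma 2 and (5), its regression target is $g=m+T(f'-m)$. The excess squared loss of $f\in\mathcal F_t$ over $g$, taken as zero on a discarded row, is bounded. It has mean $\|f-g\|_t^2$ and variance $O(\|f-g\|_t^2)$.

Apply Bernstein's inequality and a union bound over $(t,f,f')$. With probability at least $1-2\exp(-y)$, every empirical excess loss differs from its mean by at most $\frac12\|f-g\|_t^2+x$, where
$$
x\lesssim\Big\{y+\log\Big(1+\sum_t|\mathcal F_t|\Big)\Big\}\Big/n.
$$
On this event, the least squares fit $\hat f$ obeys $\|\hat f-g\|_t^2\le3\min_f\|f-g\|_t^2+4x$ for every $f'$, and hence in every round. It follows that, uniformly in $t$ and $j$,
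$$
\|e^{(j)}\|_t\le3\|Te^{(j-1)}\|_t+O_P(\delta_m)\le\tfrac12\|e^{(j-1)}\|_t+O_P(\delta_m).
$$
Since $2^{-K}\le1/n$, the first conclusion follows.

*Bias and consistency.* Let $e=e^{(K)}$. As $\lambda_k\lesssim\pi_t(k)$, we have $\sum_k\lambda_k\|I_ke_k\|^2\lesssim\|e\|_t^2$. Equation (5) gives
$$
\beta_t\le c\sum_k\|\Delta_k\|\,\|I_ke_k\|\lesssim\delta_w\|e\|_t.
$$
The first term of (6) has norm $O(\|S_t\|)=O(\delta_w)$. For the second, (1) gives $E\{(1-q_k)(e_k^d)^2\}=E\{(w_k-q_k)e_k^2\}$. By (7) and Cauchy–Schwarz, its squared norm is $O(\sum_k\lambda_k\|I_ke_k\|^2)$. ∎

## S6 Proofs of Theorem 4 and Corollary 1

We construct a treatment law with of order $\kappa$ informative overrides and bounded weights. We then hide a small treatment drift by cancelling it with a covariate drift. Each evaluation reveals only one step of this cancellation.

### A treatment distribution for each map

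**Lemma 3.** If $\kappa\ge\kappa_0$, there are a distribution $\nu$ on a countable set closed under $d$, a function $\psi$ with $|\psi|\le1$, and an integer $N$ with $\kappa\lesssim N\le\kappa/2$, such that for $Z\sim\nu$,
$$
E\psi(Z)=E\psi(dZ)=0,\qquad E\{\psi(Z)\psi(dZ)\}\le0,\qquad E\psi(dZ)^2\ge\tfrac14. \tag{8}
$$
The law of $dZ$ has a density $r\le5$ relative to $\nu$. Moreover, either

- (I) $r\le4^{1/\tau}$; or
- (II) $d$ has a fixed point $z_*$, and $N\,E\{r(Z)-1\}^2\le1/32$.

*Proof.* Suppose $d$ has a cycle of length $p\ge2$. Take $\nu$ uniform on it. Let $\psi$ alternate between $1$ and $-1$ on $2\lfloor p/2\rfloor$ consecutive points and vanish elsewhere. Then $r=1$.

Suppose $d$ has an infinite orbit of distinct points $z_0,z_1,\dots$. Take $\nu(z_j)\propto q^j$ with $q=1-1/\tau$. Set $\psi(z_0)=0$, $\psi(z_{2i-1})=-q$ and $\psi(z_{2i})=1$ for $i\ge1$. Then $r(z_0)=0$, and $r=1/q$ elsewhere.

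In both cases $\kappa=\tau$, and (8) and (I) hold with $N=\lfloor\tau/2\rfloor$.

Otherwise every orbit reaches a fixed point. Put $p=\lfloor\sqrt\kappa/4\rfloor$. Since $D\ge4p$, there is a chain of distinct points $z_1\mapsto\dots\mapsto z_{4p}=z_*$ ending at a fixed point. Take $\nu(z_j)\propto u_j^2$, where $u_j=\min(j,4p+1-j,p)$. The normalizing sum lies in $[2p^3,4p^3]$.

Let $\psi(z_j)=(-1)^j$ for $p<j\le3p$, and zero otherwise. As $\nu$ is constant on $z_p,\dots,z_{3p}$, (8) holds. With $u_0=0$, we have $r(z_j)=(u_{j-1}/u_j)^2$ for $j<4p$, and $r(z_*)=5$. So $|r(z_j)-1|\le4/u_j$, which gives $E(r-1)^2\le32/p^2$. Take $N=\lfloor p^2/1024\rfloor$. ∎

### The null instances

There is no dropout and every outcome is measured. The baseline covariate is a uniform label from a finite set, large enough that the $n$ labels are distinct with probability at least $0.95$. Each $L_{s+1}$ contains a fair sign $V_s$, independent of the past.

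In case (I), visits $1,\dots,N$ are called *live*, and $Z_s\sim\nu$ at every visit. In case (II), visit $s\le N$ is live if $\prod_{l\le k}r(Z_l)\in(1/2,2)$ for all $k<s$. In that case $Z_s\sim\nu$ at live visits, and $Z_s=z_*$ at all others. Let $\hat w$ be the true weights of this treatment law. Their consecutive products are at most $20$.

For each $t>N$, each $s\le N$, and each prefix $(L_1,Z_1,V_1,\dots,Z_{s-1},V_{s-1})$, fix a pair of signs $(\sigma_{t,s},\sigma'_{t,s})$. Define
$$
x_{t,s}=\sigma_{t,s}\psi(Z_s),\qquad y_{t,s}=\sigma'_{t,s}V_s\psi(Z_s),\qquad G_{t,s}=G_{t,s-1}+\tfrac12\chi_{t,s}(x_{t,s}+y_{t,s}).
$$
Here $G_{t,0}=0$, and $\chi_{t,s}$ indicates that $s$ is live and $|G_{t,s-1}|<4\sqrt N$.

Given the past, $Y_{t+1}$ is Bernoulli with mean $1/2$ if $t\le N$, and mean $1/2+G_{t,N}/(16\sqrt N)$ if $t>N$. Put $f_{t,s}=1/2$ for $t\le N$ and at arguments with treatments outside the support of $\nu$. Otherwise put
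$$
f_{t,s}=\frac12+\frac{G_{t,s-1}+\chi_{t,s}x_{t,s}/2}{16\sqrt N}.
$$

The *intervention law* replaces the conditional law of each $Z_s$ by that of $dZ_s$. Under it, (8) shows that $x_{t,s}$ has conditional mean zero, and $y_{t,s}$ has mean zero given $(A_s,H_s)$. Hence $f=m$ and $\theta(t)=1/2$.

We claim that under the null intervention law,
$$
P(\chi_{t,1}=\dots=\chi_{t,N}=1)\ge3/16. \tag{9}
$$
In case (II), let $W$ be the product of the first $N$ weights. Under the observed law, $E(W-1)^2\le4N\,E(r-1)^2\le1/8$. So $W\in(1/2,2)$ with probability at least $1/2$. On this event all $N$ visits are live, and its probability under the intervention is at least $1/4$. In case (I) all $N$ visits are always live. Finally, $G_{t,\cdot}$ is a martingale with $EG_{t,N}^2\le N$, so it reaches its barrier with probability at most $1/16$. This proves (9).

### The alternatives

Fix $t>N$ and let $\varepsilon=c_1\sqrt{\tau/Q}$, for a small absolute constant $c_1$. Then $\varepsilon=c_1\eta/\sqrt\kappa\le c_1/\kappa$. Keep $\hat w$, $f$ and the outcome laws unchanged. At live visits, give $(Z_s,V_s)$ the conditional probability
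$$
\tfrac12\nu(Z_s)\{1+\varepsilon(x_{t,s}-y_{t,s})\}.
$$
This is a probability distribution by (8). Its treatment marginal is $\nu(Z_s)(1+\varepsilon x_{t,s})$.

Each live weight changes by a factor between $(1-\varepsilon)/(1+\varepsilon)$ and its reciprocal. Thus $\sum_k|\Delta_{t,k}|\le15N\varepsilon\le\eta\sqrt\kappa$, and consecutive products are at most $20\exp(3N\varepsilon)\le60$.

The null and alternative intervention laws have one-step density ratios $1+O(\varepsilon)$ at live visits and agree elsewhere. From any starting history, their Kullback–Leibler divergence is therefore $O(N\varepsilon^2)$. For small $c_1$, their total variation distance is at most $\eta/16\le1/16$. Every regression function thus changes by at most $\eta$, so the alternative belongs to $\mathcal I(\eta)$. Also, the event in (9) keeps probability at least $1/8$.

Under the alternative intervention law, at a live visit,
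$$
E(x_{t,s}\mid H_s)=\varepsilon E_\nu\{\psi(Z)\psi(dZ)\}\le0,
$$
$$
E(y_{t,s}\mid H_s)=-\varepsilon E\Big\{\frac{\psi(Z_s)^2}{1+\varepsilon x_{t,s}}\,\Big|\,H_s\Big\}\le-\frac\varepsilon4\cdot\frac{1-\varepsilon}{1+\varepsilon}\le-\frac\varepsilon8 .
$$
Hence $EG_{t,N}\le-\varepsilon N/128$. For every table of signs, and a suitable absolute $c_0>0$,
$$
\theta(t)\le\tfrac12-\varepsilon\sqrt N/2048\le\tfrac12-2c_0\eta. \tag{10}
$$

### Information in one evaluation

Draw all signs independently and uniformly, and condition on the labels being distinct. Under the null, the conditional expected number of evaluations is at most $2Q$. Since $N\le\tau/2$, some $t>N$ is the first index of at most $4Q/\tau$ evaluations in expectation. Compare the null with the alternative for this $t$.

Call a pair of signs *hidden* if it has first index $t$ and belongs to a live prefix of one of the $n$ subjects. Disclose the data, all other signs, and each subject's sums $x_{t,s}+y_{t,s}$ at live visits.

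Under the null, treatments and the $V_s$ are independent of the signs. Outcomes depend on the hidden pairs only through the disclosed sums. Given the disclosed information, the hidden pairs are therefore independent and uniform over their compatible values.

The likelihood ratio of the alternative is the product of $1+\varepsilon(x_{t,s}-y_{t,s})$ over hidden pairs. A factor equals one if $\psi(Z_s)=0$ or the disclosed sum is nonzero. Otherwise the pair has two compatible values, with factors $1\pm2\varepsilon\psi(Z_s)$. So the disclosed information has the same law under both hypotheses, and the pairs remain conditionally independent under the alternative. Each pair has Kullback–Leibler divergence, from null to alternative, at most $-\frac12\log(1-4\varepsilon^2)\le3\varepsilon^2$.

An evaluation with first index $t$ needs at most one hidden pair. To see this, follow its history along the subject with the same label, if there is one, up to their last common prefix. All earlier increments are disclosed sums. The increment at that prefix uses one pair, and all later increments use disclosed signs. Evaluations with another first index need no hidden pair.

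Reveal the required pair at each evaluation. By the chain rule, the two transcripts have divergence at most $3\varepsilon^2\cdot4Q/\tau=12c_1^2\le1/8$. By Pinsker's inequality their total variation distance is at most $1/4$. Removing the conditioning on labels, the two error probabilities of any test sum to at least $0.95\times3/4>2/3$.

Apply this to the test that compares $\hat\theta(t)$ with $1/2-c_0\eta$. By (10), under one hypothesis the estimation error is at least $c_0\eta$ with probability greater than $1/3$, averaged over sign tables. Some fixed table gives the instance required by Theorem 4. ∎

### Proof of Corollary 1

Take $Q=\kappa n\tau/\omega$. Then $\eta=\sqrt{\omega/n}$, and $Q\ge\kappa^2\tau$ eventually. Since $\sqrt n\,\eta\to\infty$, Theorem 4 gives the negative statement.

On $\mathcal I(\eta)$, equation (5) gives $\beta\le c\eta^2\sqrt\kappa=o(n^{-1/2})$. Inequality (6) with Lemmas 1 and 2 gives $\gamma\lesssim\kappa^{3/2}\eta=o(1)$. Also $S_t\le1$ eventually. Theorem 2(a) and Lemma 2 give the positive statement. ∎

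## References

Auer, P., Cesa-Bianchi, N., Freund, Y. and Schapire, R. E. (2002). The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing* 32, 48–77.

Balakrishnan, S., Kennedy, E. H. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

Bang, H. and Robins, J. M. (2005). Doubly robust estimation in missing data and causal inference models. *Biometrics* 61, 962–973.

Bender, C. and Denk, R. (2007). A forward scheme for backward SDEs. *Stochastic Processes and their Applications* 117, 1793–1812.

Bielecki, A. (1956). Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires. *Bulletin de l'Académie Polonaise des Sciences* 4, 261–264.

Chen, W., Pan, W., Gan, K. and Wang, F. (2026). Deep doubly debiased longitudinal effect estimation with ICE G-computation. arXiv:2602.12379.

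Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probability Theory and Related Fields* 162, 47–70.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Annals of Probability* 45, 2309–2352.

Díaz, I., Williams, N., Hoffman, K. L. and Schenck, E. J. (2023). Nonparametric causal effects based on longitudinal modified treatment policies. *Journal of the American Statistical Association* 118, 846–857.

Hutzenthaler, M., Jentzen, A., Kruse, T., Nguyen, T. A. and von Wurstemberger, P. (2020). Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations. *Proceedings of the Royal Society A* 476, 20190630.

Luedtke, A. R., Sofrygin, O., van der Laan, M. J. and Carone, M. (2017). Sequential double robustness in right-censored longitudinal models. arXiv:1705.02459.

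Munos, R., Stepleton, T., Harutyunyan, A. and Bellemare, M. G. (2016). Safe and efficient off-policy reinforcement learning. *Advances in Neural Information Processing Systems* 29.

Ohlendorff, J. S., Munch, A., Rytgaard, H. C. W., Yazdanfard, P. D. W. and Gerds, T. A. (2026). Sequential regressions for continuous-time causal inference with treatment-assigned-at-visit interventions. arXiv:2611.41346.

Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. *Mathematical Modelling* 7, 1393–1512.

Rotnitzky, A., Robins, J. and Babino, L. (2017). On the multiply robust estimation of the mean of the g-functional. arXiv:1705.08582.

Susmann, H. P., Williams, N. T., Liu, R., Young, J. G. and Díaz, I. (2025). Computationally and statistically efficient estimation of time-smoothed counterfactual curves. arXiv:2509.26554.

Tsitsiklis, J. N. and Van Roy, B. (1997). An analysis of temporal-difference learning with function approximation. *IEEE Transactions on Automatic Control* 42, 674–690.

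van der Laan, M. J. and Robins, J. M. (2003). *Unified Methods for Censored Longitudinal Data and Causality*. Springer.

Yin, X., Mitra, A., Zhou, Y., Chen, K. and Yu, H. (2026). Scalable counterfactual risk estimation for rare events in longitudinal data. arXiv:2606.01539.
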